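# Exact nonlinear Bloch bands and Bloch-Zener thresholds for Bose-Einstein condensates in a Lieb optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the mean-field Bloch bands of a Bose-Einstein condensate in the tight-binding (TB) Lieb lattice for every quasimomentum and interaction strength. The spectrum consists of three bands and exactly five two-sheeted tubes, bounded by explicit algebraic curves. Away from the zone edges there are at most 13 Bloch states. We then prove that the TB model, previously reported to work near the triple Dirac point, is incomplete there. For weak interaction the Gross-Pitaevskii equation has at least 31 Bloch states in a neighborhood of that point, and generically exactly 31 or 39. Outside this core, we give conditions under which the TB count is exact. In addition, we obtain stability criteria for all sheets and the exact interaction strength at which the Bloch-Zener loop appears.

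## I. Introduction

Interactions can change the topology of the Bloch bands of a Bose-Einstein condensate (BEC). In one dimension a loop appears once the interaction exceeds a threshold set by the gap, and adiabatic following then fails [1,2]. At a Dirac point there is no threshold. Chen and Wu found that arbitrarily weak interaction produces intersecting tubes in the honeycomb lattice, and argued that the tight-binding (TB) model is inadequate there [3]. Related nonlinear cones occur in other two-band models [4].

The Lieb lattice, realized with cold atoms in Ref. [5], has a flat band passing through its Dirac cone at the M point. He and Li studied its nonlinear bands numerically along selected lines [6]. They found a tubular structure, a flat band surviving on the zone diagonal, and a loop at the zone edge above a critical interaction, whose value they did not determine. They also concluded that the TB model works near M.

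Two further lines of work are close to ours. At fixed quasimomentum the TB model is an open nonlinear trimer. Its stationary states are known for equal couplings [7,8], which covers only the zone diagonal. For the Gross-Pitaevskii (GP) equation, Dohnal and Uecker justified the reduction to algebraic mode equations at weak nonlinearity [9], and Chen *et al.* obtained eight branches at the Dirac point of a weak honeycomb potential [10]. To our knowledge, neither the trimer with arbitrary couplings nor the GP equation at the Lieb triple point has been classified.

In this article we do both. A change of variables separates the TB problem and gives every Bloch state in closed parametric form (Theorem 1). For the GP equation we prove that the TB model misses at least 18 states near M, and we identify a regime in which it misses none (Theorem 2).

Section II presents these results. Section III applies them to Landau-Zener sweeps, and Sec. IV concludes. The longer calculations are in the appendices.

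## II. Nonlinear Bloch bands in the Lieb lattice

### A. Tight-binding model

Let $\Psi=(a,b,c)^T$ be the normalized sublattice amplitudes, with $b$ on the corner site, and let $n_a=|a|^2$, etc. The model of Ref. [6] is

$$
i\partial_\tau\Psi=\begin{pmatrix}gn_a&d_x&0\\ d_x&gn_b&d_y\\0&d_y&gn_c\end{pmatrix}\Psi,\qquad d_{x,y}=2t\cos\frac{k_{x,y}}2 .\tag{1}
$$

We take $g>0$, since reversing the sign of $b$ relates this to the attractive case. Put $(x,y)=\mathbf d/g$ and write the chemical potential as $g\mu$. Bloch states, always counted up to a global phase, obey

$$
xb=(\mu-n_a)a,\qquad yb=(\mu-n_c)c,\qquad xa+yc=(\mu-n_b)b.\tag{2}
$$

Changing the sign of $a$ or $c$ lets us take $x,y\ge0$. The axes $xy=0$ are the zone edges, and the origin is M.

Let $x,y>0$. If $b=0$, Eq. (2) forces $x=y$, $a=-c$ and $\mu=1/2$. This is the flat state. If $b\ne0$, then $a/b$ and $c/b$ are real and nonzero, and the last equation becomes

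$$
(2n_b-1)\mu=n_b^2-n_a^2-n_c^2 .
$$

The value $n_b=1/2$ is impossible, because it would give $n_an_c=0$. The variables that separate the problem are

$$
\xi=\frac{n_b-n_a}{n_c},\qquad \eta=\frac{n_b-n_c}{n_a}.
$$

With $w=\xi\eta$ and $D=3-\xi-\eta-w$, they give

$$
(n_a,n_b,n_c)=\frac{(1-\xi,\;1-w,\;1-\eta)}{D},\qquad \mu=1-\frac2D .\tag{3}
$$

Hence $\mu-n_a=-\eta(1+\xi)/D$, and likewise for $c$. The first two equations in (2) fix the signs of $ab$ and $cb$, and otherwise reduce to

$$
x^2=\frac{G(\xi)}{\Omega},\quad y^2=\frac{G(\eta)}{\Omega},\qquad
G(\xi)=\frac{(1-\xi)(1+\xi)^2}{\xi^2},\quad \Omega=\frac{(1-w)D^2}{w^2}.\tag{4}
$$

The populations are positive exactly when $\xi,\eta>1$, or when $\xi,\eta,w<1$. Neither variable can equal $0$ or $-1$. This leaves nine cells: the six in Table I, and the mirror images ($\xi\leftrightarrow\eta$, $x\leftrightarrow y$) of the middle band, $\mathcal T_2$ and $\mathcal T_3$. We call the mirrored tubes $\mathcal T_2'$ and $\mathcal T_3'$.

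**Table I.** Sheets of the spectrum.

| Sheet | $\xi$ | $\eta$ | signs of $ab,cb$ | $\mu$ at M | ends of the fold |
|---|---|---|---|---|---|
| lower band | $(0,1)$ | $(0,1)$ | $-,-$ | $1/3$ | none |
| middle band | $(-\infty,-1)$ | $(-1,0)$, $w<1$ | $-,+$ | $1/2$ | none |
| upper band | $(1,\infty)$ | $(1,\infty)$ | $+,+$ | $1$ | none |
| $\mathcal T_1$ | $(-1,0)$ | $(-1,0)$ | $+,+$ | $1/3,\ 1/2$ | $(\frac14,0),\ (0,\frac14)$ |
| $\mathcal T_2$ | $(-1,0)$ | $(0,1)$ | $-,+$ | $1/3,\ 1/2$ | $(\frac12,0),\ (0,\frac14)$ |
| $\mathcal T_3$ | $(-\infty,-1)$ | $(0,1)$ | $+,+$ | $1/2,\ 1$ | $(\frac12,0),\ (0,1)$ |

**Theorem 1.** *Let $(x,y)=\rho(\cos\vartheta,\sin\vartheta)$ with $x,y>0$. Every Bloch state is the flat state or is given by Eqs. (3) and (4).*

*(i) Each band contains exactly one state. For $x=y$ the middle one is the flat state.*

*(ii) Each of the five tubes has an analytic radius $R_j(\vartheta)>0$. It contains two states for $\rho<R_j$, one for $\rho=R_j$, and none for $\rho>R_j$.*

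*(iii) The fold $\rho=R_j$ ends at the points in Table I. It is the image under Eq. (4) of the curve $\Pi=0$ in the corresponding cell, where $e=\xi+\eta$ and*

$$
\Pi=we^3-(w^2-11w+12)e^2-w(w^2+10w-7)e+w^4+15w^3-41w^2+21w+12.\tag{5}
$$

*Off the folds there are thus $3+2N_T$ states, where $N_T\le5$ counts the tubes with $\rho<R_j$.*

*Proof.* Fix $\vartheta$ and put $\Lambda=\rho^2\Omega$. Equation (4) becomes

$$
G(\xi)=\Lambda\cos^2\vartheta,\qquad G(\eta)=\Lambda\sin^2\vartheta,\qquad \rho^{-2}=\Omega/\Lambda .
$$

Define $f(\xi)=2-\xi+\xi^2>0$ and $m(\xi)=(1-\xi^2)/f(\xi)$. Then $G'/G=-1/[\xi m(\xi)]$ never vanishes. So $G$ maps each of $(-\infty,-1)$, $(-1,0)$ and $(0,1)$ bijectively onto $(0,\infty)$, and maps $(1,\infty)$ onto $(-\infty,0)$.

In each cell, the states in the direction $\vartheta$ therefore form one curve parametrized by $\ell=\ln|\Lambda|$. Along it $\dot\xi=-\xi m(\xi)$ and $\dot\eta=-\eta m(\eta)$.

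Only the middle band restricts the range of $\ell$. There, write $\xi=-S$ and $\eta=-1/T$. Since $G(-1/T)=TG(-T)$, the condition $S<T$ is equivalent to $T<\tan^2\vartheta$. This cell serves $y>x$, and its mirror image serves $x>y$.

The behavior of $\rho^{-2}$ at the two ends of each curve follows from Eq. (4):

| | lower, upper | middle | $\mathcal T_1$ | $\mathcal T_2$ | $\mathcal T_3$ |
|---|---|---|---|---|---|
| $\Lambda\to0$ | $\Lambda^2$ | $\Lambda^{-1/2}$ | $\Lambda^{-1/2}$ | $\Lambda^{-1}$ | $\Lambda^{-1}$ |
| other end | $\lvert\Lambda\rvert$ | $0$ | $\Lambda$ | $\Lambda$ | $\Lambda^{1/2}$ |

Thus $\rho$ runs between $0$ and $\infty$ on each band, and tends to $0$ at both ends of each tube. Differentiation gives

$$
\begin{aligned}
\Xi\equiv\frac{d\ln\rho^{-2}}{d\ell}
&=-1+m(\xi)\Big[\frac{2(3-\eta)}D+\frac w{1-w}\Big]+m(\eta)\Big[\frac{2(3-\xi)}D+\frac w{1-w}\Big]\\
&=\frac{\Pi}{f(\xi)f(\eta)D(1-w)} .
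\end{aligned}\tag{6}
$$

Appendix B shows that $\Xi$ has no zero on the bands and exactly one, simple, zero on each tube curve. This proves (i) and (ii). The ends of the folds are located in the same appendix. ∎

As an example, take $x=y$. On $\mathcal T_1$ one has $\xi=\eta$ and $x=|\xi|\sqrt{1+\xi}/[(1-\xi)(3+\xi)]$. On the other tubes $e=-w(1+w)$, which gives $x=\sqrt{-w}\,|1+w|/(3+w^2)$. The maxima of these functions show that the count drops as $13\to11\to7\to3$ at $x\approx0.099$, $0.124$ and $0.320$.

The zone edges are elementary. At $x=0$, either $a=0$ or $\mu=n_a$. The pair $(b,c)$, of norm $N=1-n_a$, is either empty, or has $b=\pm c$ and $\mu=N/2\pm y$, or is self-trapped with $\mu=N$ and $bc=y<N/2$. At M, any set of equally populated sublattices with arbitrary phases is stationary.

Hopping phases on a three-site chain can be gauged away. Theorem 1 therefore also solves the dimerized Lieb lattice and the dice lattice, with $d_{x,y}$ replaced by the moduli of the two Bloch couplings.

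### B. Continuum model

In units with lattice period $1$ and $\hbar^2/2m=1$, the stationary GP equation is

$$
(-\nabla^2+V+U|\psi|^2)\psi=E\psi,\qquad \int_{\rm cell}|\psi|^2=1.\tag{7}
$$

Here $U>0$, and $V(\mathbf X)$ is smooth, real and periodic with the symmetry of the square. At M the Bloch functions are antiperiodic. Let $\Phi_a,\Phi_b,\Phi_c$ be the real normalized linear ground states with parities (odd, even), (even, even) and (even, odd) in $(X_1,X_2)$. Each can be taken positive in the open quarter cell $(0,\frac12)^2$. Define the positive numbers

$$
A=\!\int\!\Phi_a^4,\qquad B=\!\int\!\Phi_b^4,\qquad J=\!\int\!\Phi_a^2\Phi_b^2,\qquad K=\!\int\!\Phi_a^2\Phi_c^2,
$$

and put

$$
v_0=2\int\Phi_b\,\partial_1\Phi_a,\qquad \Delta=K(2B-5J)-J(A-2J).
$$

We assume a triple point with moderately localized orbitals:

**(H)** $\Phi_a,\Phi_b,\Phi_c$ span an eigenspace of energy $E_0$, and $6\max(J,K)<\min(A,B)$.

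We count Bloch states at $\mathbf k=\mathbf k_M+\mathbf q$ with $|E-E_0|\le E_{\rm gap}/2$, where $E_{\rm gap}$ is the distance from $E_0$ to the other levels at M. The operation $\mathcal{PT}:\psi(\mathbf X)\mapsto\psi^*(-\mathbf X)$ preserves $\mathbf k$.

**Theorem 2.** *Assume (H). Then $v_0>0$, and the following hold.*

*(i) There are $\kappa_0,U_0>0$ such that, for $U<U_0$ and $|\mathbf q|<\kappa_0U$, Eq. (7) has at least 31 Bloch states. It has exactly 31 if $\Delta<0$ and exactly 39 if $\Delta>0$. In both cases exactly 13 are $\mathcal{PT}$ invariant.*

*(ii) Let $\mathcal K$ be a compact subset of the open quadrant that avoids the folds. Suppose that $J/A$, $K/A$ and $|B/A-1|$ are below a sufficiently small $\varepsilon$, depending only on $\mathcal K$. Put $g=UA$ and $(x,y)=v_0(|q_1|,|q_2|)/g$. For small $U$ and $(x,y)\in\mathcal K$ there are exactly $3+2N_T$ states, with*

$$
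E=E_0+g[\mu+O(\varepsilon)]+O(U^2),
$$

*where $\mu$ runs over the values in Theorem 1.*

The proof is in Appendices C and D. The hypotheses hold for the long, short and diagonal lattices used in Ref. [6], with the diagonal phase chosen to put the wells on the Lieb sites. Up to a constant that potential is

$$
V=\lambda^2\big[\sin^22\pi X_1+\sin^22\pi X_2+\beta\sin^2\pi X_1\sin^2\pi X_2\big]+\lambda\delta\cos2\pi X_1\cos2\pi X_2.\tag{8}
$$

Appendix C shows that for every $\beta>0$ and all large $\lambda$, a suitable $\delta$ gives (H). Part (ii) applies if $\beta$ is also small.

Off the zone edges the TB model has at most 13 states, and all are real, which here means $\mathcal{PT}$ invariant. By part (i) it misses at least 18 states at every such $\mathbf k$ close to M, however deep the lattice. The agreement reported in Ref. [6] therefore cannot extend to the complete spectrum near M.

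The cause is pair tunneling, with amplitudes $UJ$ and $UK$. The TB model omits it, but it is the leading term that lifts the phase degeneracy at M. The missing states include the vortex lattices $\Phi_a\pm i\Phi_c$.

## III. Landau-Zener transition

### A. Stability of the sheets

We return to Eq. (1) and consider perturbations with the same quasimomentum. Following the method of Ref. [8], we split the Hessian of the energy into a phase block $\mathsf T$ and a population block $\mathsf P$ (Appendix A). The squared normal frequencies are $g^2$ times the eigenvalues of $\mathsf{TP}$.

The signature of $\mathsf T$ is opposite to the signs in Table I. The block $\mathsf P$ is singular only on the folds, so its signature can be read off at M. There the Hessian on the real sphere has entries $2\mu$ on occupied sites and $-\mu$ on empty ones. Hence $\mathsf P$ is negative definite, indefinite or positive definite on a sheet that reaches $\mu=1$, $1/2$ or $1/3$, respectively. Labeling tube sheets by this value, we obtain the following for all $x,y>0$ off the folds.

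- **Four sheets are always stable.** The lower band is a strict minimum. The upper band and the $\mu=1$ sheets of $\mathcal T_3,\mathcal T_3'$ are strict local maxima.
- **Six sheets are always unstable.** These are both sheets of $\mathcal T_1$, the $1/3$ sheets of $\mathcal T_2,\mathcal T_2'$, and the $1/2$ sheets of $\mathcal T_3,\mathcal T_3'$. In each case one block is definite and $\mathsf{TP}$ has a negative eigenvalue.
- **Three sheets have $\det\mathsf{TP}>0$ with both blocks indefinite.** These are the middle band and the $1/2$ sheets of $\mathcal T_2,\mathcal T_2'$. They are spectrally stable exactly when $\operatorname{tr}\mathsf{TP}\ge2\sqrt{\det\mathsf{TP}}$.

For the flat state the last condition is $|\mathbf d|\le g/4$, in agreement with Ref. [8].

### B. Adiabatic limit

Let $\mathbf k=\mathbf k_0+\mathbf F\tau$ traverse a fixed segment. Let $P$ be the squared overlap of the final state with the Bloch state of the initial band.

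**Proposition 3.** *Fix $g>0$ and let $F\to0$.*

*(i) In the upper band, $P=1-O(F^2)$ on every segment avoiding the four points $(0,\pm\frac12)$, $(\pm\frac12,0)$.*

*(ii) In the lower band, the same holds on every segment avoiding the parts of the zone edges with $\rho\le\frac12$.*

*(iii) The middle state continues smoothly across the edge $x=0$ if $y>1$, and jumps there if $0<y<1$.*

*Proof.* By Appendix E, it suffices for (i) and (ii) to continue the bands across $x=0$ as nondegenerate extrema. At $x=0$ and $a=0$, the Hessian in $a$ is proportional to $-\mu|a|^2$. The pair $(b,c)$ has energy $z^2/4+y\sqrt{1-z^2}\cos\theta$ up to a constant, with $z=n_b-n_c$.

The symmetric state for $y>1/2$, and the self-trapped state with $n_b>1/2$ for $y<1/2$, are therefore nondegenerate maxima. They have $\mu>1$ and $n_b>1/2$, respectively, and by Eq. (3) each inequality singles out the upper band. The antisymmetric state has $\mu=1/2-y$, so it is a nondegenerate minimum for $y>1/2$. It continues into the lower band, the only sheet of minima.

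For (iii), the Hessian at $(1,0,0)$ has eigenvalues proportional to $-1\pm y$. For $y>1$ this state is a nondegenerate saddle, and it continues into the middle band because no tube is present nearby. For $y<1$ it is a nondegenerate maximum, so the middle band cannot approach it. Since that band has $n_a>1/2$, any limit must then have $a\neq0$ and $b\ne0$. The sign of $ab$ is opposite to that of $x$, so the state jumps. ∎

For the sweep along $k_y=0$, the loop thus appears at exactly

$$
g_c=2t,
$$

where $\mathcal T_3$ reaches the X point. The two outer bands remain adiabatic for all $g<4t$. The value $g=3t$ used in Ref. [6] lies between these thresholds, which explains why only the middle band lost adiabaticity there.

On the diagonal sweep through M, part (i) gives $P\to1$ for every $g>0$. At $g=0$ the upper band is transferred completely to the lower one, so the limits $g\to0$ and $F\to0$ do not commute.

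## IV. Conclusions

We have obtained the complete nonlinear Bloch spectrum of the TB Lieb lattice: three bands and five tubes with explicit folds. For the weakly interacting GP equation, we have shown that the TB model misses at least 18 states near M, and have given conditions under which it is complete farther out.

Some questions remain open. Theorem 2 requires weak interaction and an exact triple point, and we have not determined the sign of $\Delta$ for the potential (8). The results of Sec. III concern the three-mode dynamics. They do not address modulational instability or the transition probability after the middle band has jumped.

## Appendix A: Hessian of the classical energy

The Bloch states are the critical points on $\mathbb{CP}^2$ of

$$
\mathcal E=\tfrac12(n_a^2+n_b^2+n_c^2)+2\,{\rm Re}\,[b^*(xa+yc)].
$$

For a real state with $b\ne0$, put $\alpha_a=xab=n_a(\mu-n_a)$ and $\alpha_c=ycb=n_c(\mu-n_c)$. Then $\alpha_a+\alpha_c=n_b(\mu-n_b)$. Use $n_a,n_c$ and the phases relative to $b$ as canonical coordinates. The Hessian has the blocks $\mathsf T=-2\,{\rm diag}(\alpha_a,\alpha_c)$ and

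$$
\mathsf P[\delta n]=\sum_j\delta n_j^2-\sum_{j=a,c}\frac{\alpha_j}2\Big(\frac{\delta n_j}{n_j}-\frac{\delta n_b}{n_b}\Big)^2,\qquad \sum_j\delta n_j=0.\tag{A1}
$$

Differentiating $\nabla_n\mathcal E=0$ gives $\mathsf P\,dn=-\mathsf M\,d(x,y)$, where the columns of $\mathsf M$ are the gradients of $2ab$ and $2cb$. Its determinant is a nonzero multiple of $2n_b-1$. So $\mathsf P$ is singular exactly when the map $n\mapsto(x,y)$ is. Since $(\vartheta,\ell)$ are coordinates on each cell, this happens exactly when $\Xi=0$.

At the flat state, use the tangent vectors $(1,0,1)/\sqrt2$ and $(0,1,0)$. The imaginary and real perturbations are governed by

$$
L_-=\begin{pmatrix}0&\rho\\ \rho&-1/2\end{pmatrix},\qquad L_+=\begin{pmatrix}1&\rho\\ \rho&-1/2\end{pmatrix}.
$$

Both are nonsingular. The product $L_-L_+$ has positive trace, positive determinant and discriminant $1/16-\rho^2$. In particular, every Bloch state off the axes and folds is a nondegenerate critical point.

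## Appendix B: Zeros of $\Xi$

The denominator in Eq. (6) is positive in every cell. The expansions below come from substituting into Eq. (5), with $u,v>0$, $\sigma=u+v$ and $\nu=uv$.

**Lower band.** Here $m(\xi)\ge(1-\xi)/2$, both brackets in Eq. (6) exceed $4/D$, and $D\le2(2-\xi-\eta)$. Hence $\Xi>0$.

**Upper band.** For $\xi=1+u$ and $\eta=1+v$,

$$
\Pi=16\sigma^2+16\sigma^3+\nu(32\sigma^2-8\sigma)+\nu^2(2\sigma^2+34\sigma-20)+\nu^3(17+3\sigma)+\nu^4 .
$$

This is positive, because $4\nu\le\sigma^2$ gives $8\sigma\nu\le2\sigma^3$ and $20\nu^2\le5\sigma^2\nu$.

**Middle band.** Here $n_a>1/2$. Also $D=4-(1+\xi)(1+\eta)>4$, so $\mu>1/2>n_b+n_c$. Since $\alpha_a<0$, the form (A1) is positive in the direction $\delta n_c/n_c=\delta n_b/n_b$. In the direction $(0,1,-1)$,

$$
2n_bn_c\,\mathsf P=2n_c(3n_b+n_c)-\mu(n_b+3n_c)<-(n_b-n_c)^2\le0 .
$$

So $\mathsf P$ is indefinite and nonsingular, and $\Xi\ne0$.

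**Tubes.** We write a positive multiple of $\Pi$ as $\Pi_+-\Pi_-$ with $\Pi_\pm>0$, and show that $d\ln(\Pi_+/\Pi_-)/d\ell>0$. Then there is at most one zero, and it is simple. A zero exists because $\rho\to0$ at both ends.

We call $d\ln h/d\ell$ the *rate* of $h$. The rate of a sum of positive terms lies between the smallest and largest rates of the terms. From $\dot\xi=-\xi m(\xi)$, the rate $\gamma_u$ of $u$ is as follows, and likewise for $\eta$ and $v$:

| substitution | $\gamma_u$ | bounds |
|---|---|---|
| $\xi=-1/(1+u)$ | $(1-\xi)/f(\xi)$ | $1/2<\gamma_u<2/3$ |
| $\xi=1/(1+u)$ | $(1+\xi)/f(\xi)$ | $1/2<\gamma_u<1$ |
| $\xi=-(1+u)$ | $(\xi^2-\xi)/f(\xi)$ | $1/2<\gamma_u<1$ |

*Tube $\mathcal T_1$.* With $\xi=-1/(1+u)$ and $\eta=-1/(1+v)$, the quantity $\Pi/w^4$ has

$$
\begin{aligned}
\Pi_-&=32\sigma+32\sigma^2+16\nu,\\
\Pi_+&=\nu(8\sigma+84\sigma^2+24\sigma^3)+\nu^2(32+152\sigma+60\sigma^2)+\nu^3(69+48\sigma)+12\nu^4.
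\end{aligned}
$$

Every monomial of $\Pi_-$ has degree at most 2 in $(u,v)$, so its rate is below $4/3$. Every monomial of $\Pi_+$ has degree at least 3, so its rate is above $3/2$.

*Tube $\mathcal T_2$.* With $\xi=-1/(1+u)$ and $\eta=1/(1+v)$, the quantity $\Pi/w^4$ has

$$
\begin{aligned}
\Pi_-={}&16(1+u)(2+u)^2+96v+32v^2+128uv,\\
\Pi_+={}&u(80v^2+108v^3+24v^4)+u^2(24v+296v^2+256v^3+60v^4)\\
&+u^3(80v+242v^2+195v^3+48v^4)+u^4(24v+60v^2+48v^3+12v^4).
\end{aligned}
$$

The first term of $\Pi_-$ has rate $(1+\xi)(3-\xi)/f(\xi)<3/2$. Thus all four terms of $\Pi_-$ have rate below $1+\gamma_v$. Every monomial of $\Pi_+$ contains $v$ and has degree at least 3, so its rate is above $1+\gamma_v$.

*Tube $\mathcal T_3$.* With $\xi=-(1+u)$ and $\eta=1/(1+v)$, the quantity $\Pi/\eta^4$ has $\Pi_+=u^4v^2(2+v)$ and $\Pi_-=\sum_{i=0}^3u^ip_i(v)$, where

$$
\begin{aligned}
p_0&=64+96v+32v^2, & p_1&=128+256v+208v^2+108v^3+24v^4,\\
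p_3&=16+32v+18v^2+7v^3, & p_2&=80+168v+136v^2+68v^3+12v^4.
\end{aligned}
$$

The functions $p_{0,3}/[v^2(2+v)]$ and $p_{1,2}/[v^3(2+v)]$ decrease with $v$. In $\Pi_-/\Pi_+$ the terms $i=0,1,2,3$ carry the remaining factors $u^{-4}$, $v/u^3$, $v/u^2$ and $u^{-1}$. All have negative rate, because $\gamma_v<1<2\gamma_u$.

**Ends of the folds.** As $\vartheta\to0$ or $\pi/2$, the point $(u,v)$ on a fold approaches the boundary of $[0,\infty]^2$. The expansions above have a definite sign along the open sides and near two of the four corners.

For $\mathcal T_1$ and $\mathcal T_2$ the remaining corners are $(\infty,0)$ and $(0,\infty)$. For $\mathcal T_3$ they are $(\infty,0)$ and $(\infty,\infty)$. At the last of these, $\Pi=0$ forces $u^2/v\to12$, and so $w\to0$. Inserting these limits into Eq. (4) gives the entries of Table I.

## Appendix C: Reduction of the Gross-Pitaevskii equation

**The velocity.** The functions $\Phi_a$ and $\Phi_b$ have equal energies and obey the same boundary conditions at $X_2=0,\frac12$. Hence

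$$
\int_0^{1/2}(\Phi_b\partial_1\Phi_a-\Phi_a\partial_1\Phi_b)\,dX_2
$$

is independent of $X_1$. At $X_1=0$ it is positive, because there $\Phi_a=0$ and $\partial_1\Phi_a>0$ by Hopf's lemma. Integrating over $X_1$ gives $v_0>0$.

**The reduced energy.** We use a Lyapunov-Schmidt reduction, as in Refs. [9,10]. Put $\mathbf q=U\boldsymbol\kappa$ with $\boldsymbol\kappa$ bounded, $\psi=e^{i\mathbf q\cdot\mathbf X}\phi$, and $E=E_0+q^2+U\tilde E$. Then

$$
(-\nabla^2+V-E_0)\phi=U\big(\tilde E\phi+2i\boldsymbol\kappa\cdot\nabla\phi-|\phi|^2\phi\big).\tag{C1}
$$

Write $\phi=ia\Phi_a+b\Phi_b+ic\Phi_c+\chi$, with $\chi$ orthogonal to the three orbitals. The operation $\mathcal{PT}$ conjugates $(a,b,c)$.

For any solution in the energy window, pairing Eq. (7) with $\psi$ bounds $\phi$ in $H^1$. This bounds $|\phi|^2\phi$ in $L^2$. The projection of Eq. (C1) off the orbitals then gives $\|\chi\|_{H^2}=O(U)$, and the projection onto them bounds $\tilde E$.

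For such data, the implicit function theorem determines $\chi$ uniquely and smoothly, compatibly with phase rotations and $\mathcal{PT}$. We divide the three remaining equations by $U$. At $U=0$ they are the conditions for a critical point on $\mathbb{CP}^2$ of

$$
\mathcal E_{\boldsymbol\kappa}=2v_0\,{\rm Re}\,[b^*(\kappa_1a+\kappa_2c)]+\tfrac12Q,\qquad Q=\int|ia\Phi_a+b\Phi_b+ic\Phi_c|^4 .
$$

All other matrix elements of $\nabla$ vanish by parity.

One real equation is redundant for every $U$, since pairing Eq. (C1) with $\phi$ gives a real identity. After fixing the phase and imposing normalization, the system is square. Its Jacobian at $U=0$ is invertible exactly at nondegenerate critical points, so each of these continues to a unique Bloch state. If all critical points are nondegenerate, compactness shows that there are no other states for small $U$. By uniqueness, a state is $\mathcal{PT}$ invariant exactly when its limiting critical point is.

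Theorem 2(i) now follows from the critical points of $Q$ in Appendix D, which persist for small $|\boldsymbol\kappa|$. For part (ii), $\mathcal E_{\boldsymbol\kappa}/A$ is within $O(\varepsilon)$ in $C^2$ of the TB energy $\mathcal E$. The critical points of $\mathcal E$ are nondegenerate on $\mathcal K$ by Appendix A, so their number is unchanged.

**The potential (8).** We use the harmonic approximation [11]. Consider $-\nabla^2+\lambda^2h+\lambda h_1$, where $h\ge0$ has finitely many zeros, all nondegenerate. As $\lambda\to\infty$, the low eigenvalues divided by $\lambda$ converge to the levels of the oscillators at these zeros, shifted by the values of $h_1$. The rescaled eigenfunctions converge in $L^2$. The result is local, and applies in each parity sector on the torus.

For Eq. (8) the zeros are the three Lieb sites. The ground levels are $4\pi+\delta$ at the corner and $2\pi+\pi\sqrt{4+\beta}-\delta$ at the two edge sites. Excitations cost at least $4\pi$. The ground levels cross at $\delta_0=\pi(\sqrt{4+\beta}-2)/2$. By the intermediate value theorem, for large $\lambda$ some $\delta_\lambda\to\delta_0$ gives an exactly threefold level.

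The rescaled orbitals are bounded in $H^1$, so they also converge in $L^4$ to Gaussians on distinct sites. Therefore $J/A\to0$, $K/A\to0$ and $B/A\to(1+\beta/4)^{-1/4}$. This proves (H).

## Appendix D: Critical points at M

Let $\theta_{a,c}$ be the phases relative to $b$, and put $\varphi_{a,c}=2\theta_{a,c}+\pi$. Parity gives

$$
Q=A(n_a^2+n_c^2)+Bn_b^2+2Jn_b\sum_{j=a,c}n_j(2+\cos\varphi_j)+2Kn_an_c[2+\cos(\varphi_a-\varphi_c)].
$$

At fixed phases $Q=n^T\mathsf Wn$. By (H), the off-diagonal entries of $\mathsf W$ are positive and smaller than $\min(A,B)/2$, so $\mathsf W$ is positive definite.

On any set of occupied sites, the equation $\mathsf Wn\propto\mathbf 1$ has a unique normalized solution, and it is positive. Indeed, the vector $h_j\propto\mathsf W_{jj}n_j$ solves $h=\mathbf 1-\mathsf Ch$, where $\mathsf C\ge0$ has row sums below 1. This map is a contraction of the unit cube with positive image.

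**One or two occupied sites.** There are 3 one-site states. For each pair of sites the doubled relative phase must be $0$ or $\pi$, which gives four states and 12 in total. They are nondegenerate within their pair.

In the amplitude $z$ of an empty site, the second-order change of $Q$ is at most $[6\max(J,K)-2Q]|z|^2$. This is negative, because $2Q\ge\min(A,B)$. The symmetry $z\to-z$ excludes mixed terms, so all 15 points are nondegenerate.

**Three occupied sites.** Each pair $(\varphi_a,\varphi_c)$ represents four states. With $Z=n_ae^{i\varphi_a}+n_ce^{i\varphi_c}+Jn_b/K$, we have $Q=K|Z|^2+\tilde Q$, where

$$
\tilde Q=(A-K)(n_a^2+n_c^2)+(B-J^2/K)n_b^2+4Jn_b(n_a+n_c)+4Kn_an_c .
$$

Stationarity in the phases requires either $\varphi_a,\varphi_c\in\{0,\pi\}$, or $Z=0$ with its three terms forming a proper triangle.

The first alternative gives 16 states. Their population block is positive definite, the mixed block vanishes, and the determinant of the phase block is a nonzero multiple of $Z$.

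- For $(0,0)$, clearly $Z>0$.
- For $(0,\pi)$, stationarity gives $(A-K)(n_c-n_a)=2Jn_b$. Then $KZ=Jn_b(A-3K)/(A-K)>0$. The case $(\pi,0)$ is its mirror image.
- For $(\pi,\pi)$, one has $n_a=n_c$ and $(A+3K-2J)n_a=(B-J)n_b$. Then $KZ=-n_b\Delta/(A+3K-2J)$.

In the second alternative, $n$ and $Z$ are local coordinates, so $n$ must be critical for $\tilde Q$. This gives $n_a=n_c$ and

$$
(A+K-4J)n_a=(B-2J-J^2/K)n_b .
$$

A proper triangle exists when $Jn_b<2Kn_a$, which is exactly $\Delta>0$. Its two orientations give 8 states. They are nondegenerate, because $\tilde Q$ takes the positive values $2(A-3K)$ on $(1,0,-1)$ and $2(A+K-4J)+4(B-2J-J^2/K)$ on $(1,-2,1)$, and these directions decouple by symmetry.

The total is $3+12+16=31$ for $\Delta<0$ and $39$ for $\Delta>0$, all nondegenerate. The real points are the 3 one-site states, 6 two-site states and the 4 states with $(\pi,\pi)$, which makes 13.

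For $\Delta=0$ only these last four points degenerate. They remain nondegenerate among real states, so the reduction restricted to $\mathcal{PT}$-invariant functions continues them. At least 31 states therefore persist in this case too.

## Appendix E: Adiabatic following of an extremum

Adiabatic following of stable nonlinear eigenstates is a known principle [12]. We prove the estimate used in Sec. III.

Let $\Psi_*(s)$, with $s=F\tau$ in a compact interval, be a smooth family of nondegenerate extrema. Choose smooth unitaries $\mathsf R(s)$ with $\mathsf R(s)\phi_0=\Psi_*(s)$. In the moving frame $\Psi=\mathsf R\phi$ the Hamiltonian is

$$
\mathcal H=g\,\mathcal E(\mathsf R\phi,s)-iF\langle\phi|\mathsf R^\dagger\partial_s\mathsf R|\phi\rangle .
$$

It has a nondegenerate extremum $\phi_*$ within $O(F)$ of $\phi_0$. Near this point, $L=|\mathcal H(\phi)-\mathcal H(\phi_*)|$ is comparable to the squared distance from $\phi_*$.

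Since $\phi_0$ is critical for the first term at every $s$, the gradient of $\partial_s\mathcal H$ at $\phi_*$ is $O(F)$. Along the flow, therefore,

$$
|dL/ds|=|\partial_s\mathcal H(\phi)-\partial_s\mathcal H(\phi_*)|\le C(F\sqrt L+L).
$$

Initially $L=O(F^2)$, and Gronwall's inequality preserves this bound. Hence $P=1-O(F^2)$.
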